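\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Plasmon Modes of the Electron Gas: Sharp Bounds for the Effective
Hamiltonian and a Construction for the Coulomb Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dense electron gas on a torus with unscaled Coulomb interaction.
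For the effective quasi-bosonic Hamiltonian of Christiansen, Hainzl and Nam we
determine the exact order of the error with which the multi-plasmon states solve
the eigenvalue equation. We then construct plasmon states for the many-body
Coulomb Hamiltonian itself, above its true ground state and for all momenta
$|k|\ll\sqrt{k_F}$. We also show that the $f$-sum rule is asymptotically
exhausted at the plasma frequency.
\end{abstract}
\tableofcontents

\section{Introduction}

Bohm and Pines \cite{BP} predicted that the long-wavelength density fluctuations
of an electron gas behave as harmonic oscillators, whose quanta are the plasmons.
Their argument drops the nonlinear terms from the equation of motion of the
density, a step known as the random phase approximation (RPA). Gell-Mann and
Brueckner \cite{GB} recovered the RPA from perturbation theory. Sawada and
collaborators \cite{Saw,SBFB} recovered it by treating particle-hole pairs as
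bosons.

\medskip
The bosonic picture is now rigorous when the interaction is multiplied by
$k_F^{-1}$, where $k_F$ is the Fermi momentum \cite{HPR,BNPSS,CHN21}. For the
correlation energy, a lower bound is known for Coulomb couplings $k_F^{-\beta}$
with $\beta>11/12$ \cite{CHN24}, and an upper bound is known in the thermodynamic
limit for smooth mean-field potentials \cite{BLPS}. Plasmons have been analyzed
within bosonized mean-field theory \cite{Ben} and for the linearized Hartree
equation \cite{NY}. Cintio and Morchio \cite{CM} obtained the plasma frequency in
infinite volume as $k\to0$ from the fifth frequency moment. They regularize the
potential and assume the existence and clustering of the correlation functions.

The closest work to ours is that of Christiansen, Hainzl and Nam \cite{CHN22};
see also \cite{Chr}. They extrapolated the effective Hamiltonian $\Heff$ of
\cite{CHN21} to the unscaled Coulomb potential. They proved that a state with $M$
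plasmons of momentum $k$ solves its eigenvalue equation up to an error
$C|k|^{-1}k_F^{1/2}M^{5/2}$, and they named an understanding of plasmons from
first principles as the ultimate goal.

\medskip
This paper has two purposes. The first is to replace that error bound by matching
upper and lower bounds. The second is to dispense with the effective model and to
construct plasmons for the Schr\"odinger operator of the gas.

\section{The Hamiltonians and the Plasmon Operators}

Let $B_F=\{p\in\Z^3:|p|\le k_F\}$ and $N=|B_F|$. On $\bigwedge^NL^2(\mathbb T^3)$,
$\mathbb T^3=[0,2\pi]^3$, we consider
\begin{equation}
H_N=-\sum_{i=1}^N\Delta_i+\sum_{i<j}V(x_i-x_j),\qquad
V(x)=\gamma\sum_{l\ne0}\frac{e^{il\cdot x}}{|l|^2},\qquad \gamma=\frac g{(2\pi)^3},
\end{equation}
with $g>0$ fixed. Let $E_N$ be the ground state energy and $H'=H_N-E_N\ge0$. The
plasma frequency is
\[
\omega_0=\sqrt{2\gamma N}\asymp k_F^{3/2}.
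\]
Throughout, $k\in\Z^3\setminus\{0\}$ and $k_F$ is large. The constants $c,C>0$,
including those implicit in $\asymp$, depend only on $g$.

Let $c_p^*,c_p$ be the creation and annihilation operators of the plane waves.
Let $\psi_\FS$ be the state which fills $B_F$, and let $E_\FS\ge E_N$ be its
energy. Put $\tilde c_p=c_p$ for $p\notin B_F$ and $\tilde c_p=c_p^*$ for
$p\in B_F$. Since there are as many particles outside $B_F$ as holes inside, the
kinetic energy relative to $\psi_\FS$ is
\[
K=\sum_p\tau_p\tilde c_p^*\tilde c_p,\qquad \tau_p=\big||p|^2-k_F^2\big|.
\]

\subsection{The Effective Quasi-Bosonic Hamiltonian}

For $p$ in the lune $L_l=(B_F+l)\setminus B_F$ let
\[
b_{l,p}^*=c_p^*c_{p-l},\qquad
\lambda_{l,p}=\tfrac12(|p|^2-|p-l|^2)=\tfrac12(\tau_p+\tau_{p-l}).
\]
On $\ell^2(L_l)$, with standard basis $(e_p)$, define
\[
h_le_p=\lambda_{l,p}e_p,\qquad v_l=\frac{\sqrt{\gamma/2}}{|l|}\sum_pe_p,\qquad
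\widetilde E_l=\big(h_l^2+2|h_l^{1/2}v_l\rangle\langle h_l^{1/2}v_l|\big)^{1/2}.
\]
With $A_l=2(\widetilde E_l-h_l)$ and $A_l(r,p)=\av{e_r,A_le_p}$, the operator
studied in \cite{CHN22} is
\begin{equation}
\Heff=K+\sum_{l\ne0}\sum_{r,p\in L_l}A_l(r,p)\,b_{l,r}^*b_{l,p}.
\end{equation}
Let $\epsilon_k$ be the largest eigenvalue of $2\widetilde E_k$ and $\varphi$ its
normalized eigenvector. The plasmon states of \cite{CHN22} are
\[
\Psi_M=\Big(\sum_{p\in L_k}\varphi_pb_{k,p}^*\Big)^M\psi_\FS .
\]
For any nonzero vector we write $\hat\Psi=\Psi/\|\Psi\|$.

The sum of $\lambda_{l,p}$ over $B_F\cap(B_F+l)$ vanishes by the symmetry
$p\mapsto l-p$. Hence
\begin{equation}\label{eq:sumrule}
\sum_{p\in L_l}\lambda_{l,p}=\tfrac12N|l|^2,\qquad 8\av{v_l,h_lv_l}=\omega_0^2,
\qquad \omega_0^2\le\epsilon_k^2\le\omega_0^2+4\|h_k\|^2 .
\end{equation}
We have $\|h_l\|\le Ck_F|l|$ for $|l|\le3k_F$. Covering lattice points by unit
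cubes gives, for $k_F\le s\le4k_F^2$, $|k|\le k_F$ and $R\ge1$,
\begin{equation}\label{eq:count}
\begin{gathered}
|L_l|\le Ck_F^2\min\{|l|,k_F\},\qquad \#\{p:\tau_p\le s\}\le Ck_Fs,\\
|L_k\cap B(x,R)|\le CR^2\min\{R,|k|\}.
\end{gathered}
\end{equation}

\subsection{A Plasmon Operator for the Coulomb Hamiltonian}

Let $T_m(f)=\sum_pf(p)c_{p+m}^*c_p$, so that $\rho_m=T_m(1)=\sum_je^{im\cdot x_j}$
is the density. Fix a smooth $\chi:\mathbb R^3\to[0,1]$ which equals $1$ for
$|x|\le3$ and $0$ for $|x|\ge4$, and let
\[
\Omega(p)=|p+k|^2-|p|^2,\qquad
F(p)=\Omega(p)^2\chi\Big(\frac{p+k/2}{k_F}\Big).
\]
We call $J=T_k(\Omega)=[H_N,\rho_k]$ the current and $T=T_k(F)$ the pressure. The
plasmon creation operator is the one-body operator
\begin{equation}\label{eq:a}
a_k^*=\frac{\omega_0\rho_k+J+\omega_0^{-1}T}{\sqrt{4N\omega_0|k|^2}} .
\end{equation}
Apart from the cutoff, its symbol is proportional to the first three terms in the
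expansion of the RPA amplitude $(\omega_0-\Omega)^{-1}$; compare \cite{SBFB}.

\section{Main Results}

\begin{thm}[Effective Hamiltonian]\label{thm:eff}
There is $c_0>0$ such that for $|k|\le c_0\sqrt{k_F}$ and $2\le M\le c_0k_F^2|k|$,
\begin{equation}\label{eq:main1}
\big\|(\Heff-M\epsilon_k)\hat\Psi_M\big\|\asymp
\frac1{\sqrt{k_F}}\bigg(M\sqrt{|k|\log\frac{k_F}{|k|^2}}+\frac{M^2}{|k|}\bigg).
\end{equation}
Moreover, $M\epsilon_k-\av{\hat\Psi_M,\Heff\hat\Psi_M}\asymp M^2k_F^{-1/2}|k|^{-1}$.
\end{thm}

In the next two theorems $\theta=|k|/\sqrt{k_F}\le1$, and $\Phi_0$ is any
normalized ground state of $H_N$. Note that $k_F|k|\asymp\theta\omega_0$.

\begin{thm}[Coulomb Hamiltonian]\label{thm:full}
{\rm(i)} For $\omega_0\le E\le k_F^3$ and $G_E=1+H'/E$,
\begin{align}
\big\|G_E^{-1/2}\big([H_N,a_k^*]-\omega_0a_k^*\big)G_E^{-1/2}\big\|
&\le Ck_F|k|\sqrt{E/\omega_0},\label{eq:eom}\\
\pm\big([a_k,a_k^*]-1\big)&\le C\theta\,(1+k_F^{-5}H').\label{eq:ccr}
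\end{align}
{\rm(ii)} Let $\Pi_j=\mathbf 1\big(H'\le(j+\frac12)\omega_0\big)$ and
$\Phi_j=\Pi_ja_k^*\Phi_{j-1}$. If $M\ge1$ and $M^2\theta\le c$, then
\begin{equation}\label{eq:main2}
\big\|(H_N-E_N-M\omega_0)\hat\Phi_M\big\|\le CMk_F|k| .
\end{equation}
Furthermore $\|\Phi_M\|^2=M!\,(1+O(M^2\theta))$, and the energy cutoffs remove
little:
\[
\|a_k^*\Phi_{j-1}-\Phi_j\|\le Cj\theta\|\Phi_j\|,\qquad 1\le j\le M.
\]
\end{thm}

\begin{thm}[$f$-sum rule]\label{thm:fsum}
Let $\mu_k$ be the sum of the spectral measures of $H'$ in the vectors
$\rho_k\Phi_0$ and $\rho_{-k}\Phi_0$. Then $\int\omega\,d\mu_k(\omega)=2N|k|^2$ and
\[
\frac1{2N|k|^2}\int\Big(\frac{\omega-\omega_0}{\omega+\omega_0}\Big)^2\omega\,
d\mu_k(\omega)\le C\theta^2 .
\]
\end{thm}

We add several comments.

\medskip
{\bf 1.} The bound $C|k|^{-1}k_F^{1/2}M^{5/2}$ was proved for $|k|\le k_F^\delta$,
$\delta<\frac12$, and $M\le k_F^\varepsilon$, with $\varepsilon<1$ in \cite{CHN22}
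and $\varepsilon<2$ in \cite{Chr}. It is small compared with $M\epsilon_k$ when
$M\ll(k_F|k|)^{2/3}$. For fixed $k$ and $M$, Theorem \ref{thm:eff} gains a factor
$k_F/\sqrt{\log k_F}$, so that the error tends to zero. In the range of the
theorem, the relative error tends to zero if and only if $M=o(k_F^2|k|)$. This is
the natural limit, since $\Psi_M=0$ for $M>|L_k|$.

\medskip
{\bf 2.} Theorem \ref{thm:full} assumes nothing about the ground state, and the
potential is neither rescaled nor regularized. The relative error in
\eqref{eq:main2} is $O(\theta)$. It vanishes throughout the regime
$|k|\ll\sqrt{k_F}$, in which the plasma frequency is much larger than the
particle-hole energies $2\lambda_{k,p}$. Part (i) says that $a_k^*$ acts as an
oscillator mode on all low-lying states. Theorem \ref{thm:fsum} involves no
auxiliary operator. It shows that the fraction of the oscillator strength outside
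$[(1-\delta)\omega_0,(1+\delta)\omega_0]$ is at most $C\theta^2/\delta^2$ for
$0<\delta\le1$.

\medskip
{\bf 3.} By \eqref{eq:sumrule}, $0\le\epsilon_k-\omega_0\le Ck_F^{1/2}|k|^2$, so
\eqref{eq:main2} also holds with $\epsilon_k$ in place of $\omega_0$. Our error
for $H_N$ is too large to distinguish the two. We therefore do not establish the
dispersion relation for $H_N$, and we do not claim that \eqref{eq:main2} is
optimal. Nor do we derive $\Heff$ from $H_N$ or take the thermodynamic limit.

\medskip
{\bf 4.} The proof also gives $E_N\ge E_\FS-Ck_F^3(\log k_F)^3$, which is within
two logarithms of the order predicted in \cite{GB}. The accompanying bound on $K$
is the analogue for $\beta=0$ of the a priori estimate of \cite{CHN24}.

\bigskip
{\bf Outline of the proof:} For Theorem \ref{thm:eff} we split the error vector
into two orthogonal parts, according to whether it contains broken pairs (Section
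\ref{sec:states}). The resulting one-body sums are estimated in Section
\ref{sec:onebody}.

For $H_N$ we start, as in \cite{BP}, from the equation of motion
$[H_N,J]=\omega_0^2\rho_k+T+R_k$. The remainder $R_k$ is bounded by the energy in
Section \ref{sec:apriori}. There we combine Onsager's positivity argument
\cite{Ons}, the particle-hole decomposition of \cite{CHN21,CHN24}, and position
space estimates of the kind used in \cite{FGHP}. The energy does not control the
pressure $T$ well enough, which is why $T$ is included in $a_k^*$. We then only
need to bound $[H_N,T]$. This is done in Section \ref{sec:pressure}, using that
$H'$ remains nonnegative under the unitary flow generated by the pressure. That
step is an operator counterpart of the fifth moment argument of \cite{CM}. Section
\ref{sec:conclusion} completes the proofs.

\section{Analysis of the Approximate Eigenstates of $\Heff$}\label{sec:states}

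In this section and the next, $|k|\le c_0\sqrt{k_F}$. For $p,q\in L_k$ we write
$l=p-q+k$. Then $p\in L_l$, because $p-l=q-k\in B_F$, and $0<|l|\le3k_F$. We shall
see in Section \ref{sec:onebody} that $\varphi_p>0$ and $A_l(r,p)\ge0$. Define
\[
\sigma^2=\sum_{p,q\in L_k}\sum_{r\in L_l}\varphi_p^2\varphi_q^2A_l(r,p)^2 ,
\]
and let $\sigma_*^2$ be the same sum restricted to $r\notin L_k$ and
$r-l\notin L_k-k$. For $p\ne q$ let
\[
\kappa(p,q)=\varphi_p^2A_k(q,p)-\varphi_p\varphi_qA_l(p,p),
\]
and put
\[
\kappa_*=\sum_{p\ne q}\Big(\tfrac12\varphi_p^3\varphi_qA_k(q,p)
-\varphi_p^2\varphi_q^2A_l(p,p)\Big).
\]

\begin{prop}\label{prop:states}
If $M\ge2$, $M\|\varphi\|_\infty^2\le\frac18$ and $\kappa_*\ge0$, then
\begin{gather*}
cM\sigma_*\le\|(\Heff-M\epsilon_k)\hat\Psi_M\|\le C(M\sigma+M^2\|\kappa\|_2),\\
M(M-1)\kappa_*\le M\epsilon_k-\av{\hat\Psi_M,\Heff\hat\Psi_M}\le CM^2\|\kappa\|_2 .
\end{gather*}
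\end{prop}

\begin{proof}
\emph{Norms.} The operators $b_p^*=b_{k,p}^*$ commute and square to zero. Thus
$\Psi_j=j!\sum_{|S|=j}\varphi_S|S\rangle$, where $\varphi_S=\prod_{p\in S}\varphi_p$
and the vectors $|S\rangle=\prod_{p\in S}b_p^*\psi_\FS$, $S\subset L_k$, are
orthonormal. It follows that
\[
\|\Psi_{j+1}\|^2=(j+1)\,j!^2\sum_{|S|=j}\varphi_S^2\Big(1-\sum_{p\in S}\varphi_p^2\Big),
\]
and hence
\begin{equation}\label{eq:ratio}
\tfrac78(j+1)\le\|\Psi_{j+1}\|^2/\|\Psi_j\|^2\le j+1\qquad(j\le M).
\end{equation}
For $j\le M$, the part of $\Psi_j$ with $p\in S$ has squared norm at most
$j^2\varphi_p^2\|\Psi_{j-1}\|^2\le\frac17\|\Psi_j\|^2$. So the part
$\Psi_j^{p,q}$ with $p,q\notin S$ satisfies
\begin{equation}\label{eq:free}
\|\Psi_j^{p,q}\|^2\ge\tfrac12\|\Psi_j\|^2 .
\end{equation}

\emph{The error vector.} Let $b^*=\sum_p\varphi_pb_p^*$, with $\varphi$ extended
by zero outside $L_k$. We have $[K,b_p^*]=2\lambda_{k,p}b_p^*$ and
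\[
[b_{l,p},b^*]\psi_\FS=\delta_{l,k}\varphi_p\psi_\FS,\qquad
[[b_{l,p},b^*],b^*]=-2\varphi_p\varphi_qc_q^*c_{p-k}\quad(q=p-l+k).
\]
The last operator commutes with $b^*$. Since $(2h_k+A_k)\varphi=\epsilon_k\varphi$,
we obtain, as in \cite[Section 4.2]{CHN22},
\begin{equation}\label{eq:res}
\begin{gathered}
(\Heff-M\epsilon_k)\Psi_M=-M(M-1)\cE\Psi_{M-2},\\
\cE=\sum_{p,q\in L_k}\sum_{r\in L_l}\varphi_p\varphi_qA_l(r,p)\,
c_r^*c_{r-l}c_q^*c_{p-k}.
\end{gathered}
\end{equation}
The terms with $p=q$ or $r=p$ add up to
$\cE_0=\sum_{p\ne q}\kappa(p,q)b_p^*b_q^*$. Let $\cE_1=\cE-\cE_0$.

\emph{Broken pairs.} In a Slater determinant of plane waves, call a particle
$x\notin B_F$ paired if $x-k$ is a hole. Suppose that a term of $\cE_1$ does not
annihilate $|S\rangle$. The result is a determinant whose unpaired particles are
exactly $r$ and $q$. Therefore $\cE_1\Psi_{M-2}$ is orthogonal to all vectors
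$|S'\rangle$. The determinant also determines $S$, $\{r,q\}$ and $\{r-l,p-k\}$, so
it arises from at most four triples $(p,q,r)$.

If $r\notin L_k$ and $r-l\notin L_k-k$, the triple is unique. Indeed, $q$ is then
the only new particle in $L_k$, and $p-k$ is the only new hole in $L_k-k$. Such a
term annihilates $|S\rangle$ only if $p\in S$ or $q\in S$. By \eqref{eq:free},
\[
\tfrac12\sigma_*^2\|\Psi_{M-2}\|^2\le\|\cE_1\Psi_{M-2}\|^2\le4\sigma^2\|\Psi_{M-2}\|^2 .
\]

\emph{Intact pairs.} In $\cE_0\Psi_{M-2}$, each $|S'\rangle$ arises from $M(M-1)$
ordered pairs $(p,q)$. The Cauchy--Schwarz inequality gives
\[
\|\cE_0\Psi_{M-2}\|^2\le M(M-1)\|\kappa\|_2^2\|\Psi_{M-2}\|^2 .
\]
Finally $b_qb_p\Psi_M=M(M-1)\varphi_p\varphi_q\Psi_{M-2}^{p,q}$. So, by
\eqref{eq:free},
\[
\av{\Psi_M,\cE_0\Psi_{M-2}}=M(M-1)\sum_{p\ne q}\kappa(p,q)\varphi_p\varphi_q
\|\Psi_{M-2}^{p,q}\|^2\ge M(M-1)\kappa_*\|\Psi_{M-2}\|^2 .
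\]
The claims follow by inserting these bounds and \eqref{eq:ratio} in \eqref{eq:res}.
\end{proof}

\section{Estimation of One-Body Quantities}\label{sec:onebody}

Let $n=k_F^2|k|$.

\begin{prop}\label{prop:onebody}
If $c_0$ is small enough, then $\|\varphi\|_\infty^2\le C/n$ and
\[
\sigma_*^2\asymp\sigma^2\asymp\frac{|k|}{k_F}\log\frac{k_F}{|k|^2},\qquad
\|\kappa\|_2\le\frac{C}{\sqrt{k_F}\,|k|},\qquad
\kappa_*\ge\frac{c}{\sqrt{k_F}\,|k|}.
\]
\end{prop}

The eigenvalue equation for $\widetilde E_k^2$ shows that $\varphi_p$ is
proportional to $\lambda_{k,p}^{1/2}/(\epsilon_k^2-4\lambda_{k,p}^2)$. For small
$c_0$ we have $\epsilon_k\ge\omega_0\ge4\|h_k\|$. Choosing $\varphi$ positive and
using \eqref{eq:sumrule}, we find
\begin{equation}\label{eq:phi}
\varphi_p^2\asymp\frac{\lambda_{k,p}}{N|k|^2}\le\frac Cn .
\end{equation}

\begin{lem}\label{lem:A}
For $0<|l|\le3k_F$ and $r,p\in L_l$,
\begin{gather}
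0\le A_l(r,p)\le\frac{2\gamma}{|l|^2}
\frac{\sqrt{\lambda_{l,r}\lambda_{l,p}}}{\lambda_{l,r}+\lambda_{l,p}},\qquad
\|A_le_p\|^2\le\frac{4\gamma\lambda_{l,p}}{|l|^2},\label{eq:Aup}\\
\sum_{r\in L_l}\frac1{\lambda_{l,r}+k_F}\le Ck_F.\label{eq:inv}
\end{gather}
If $|l|\le\sqrt{k_F}$, then also
\begin{equation}\label{eq:Alow}
A_l(r,p)\ge c\,|l|^{-2}\omega_0^{-1}\sqrt{\lambda_{l,r}\lambda_{l,p}} .
\end{equation}
\end{lem}

\begin{proof}
The formula for the square root of a rank-one perturbation
\cite[Eq.~(7.22)]{CHN21} reads
\[
A_l(r,p)=\frac{4\gamma}{\pi|l|^2}\int_0^\infty
\frac{t^2}{1+2\av{v_l,h_l(h_l^2+t^2)^{-1}v_l}}\,
\frac{\sqrt{\lambda_{l,r}\lambda_{l,p}}}{(\lambda_{l,r}^2+t^2)(\lambda_{l,p}^2+t^2)}\,dt .
\]
Replacing the first denominator by $1$ gives the first bound in \eqref{eq:Aup}.
On $[\omega_0,2\omega_0]$ that denominator is at most $\frac54$ by
\eqref{eq:sumrule}. Since $\|h_l\|\le C\omega_0$ for $|l|\le\sqrt{k_F}$, this gives
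\eqref{eq:Alow}. From $\widetilde E_l\ge h_l$ we get
\[
\tfrac14\|A_le_p\|^2=\av{e_p,\widetilde E_l^2e_p}
-2\lambda_{l,p}\av{e_p,\widetilde E_le_p}+\lambda_{l,p}^2
\le\av{e_p,(\widetilde E_l^2-h_l^2)e_p}=\gamma\lambda_{l,p}|l|^{-2}.
\]
For \eqref{eq:inv}, let $k_F\le s\le Ck_F|l|$. The unit cubes around the points
$r\in L_l$ with $\lambda_{l,r}\le s$ lie in
\[
\big\{x:\ \big||x|^2-k_F^2\big|\le Cs,\ \big|x\cdot l-\tfrac12|l|^2\big|\le Cs\big\}.
\]
This set has thickness at most $Cs/|l|$ in the direction of $l$, and its
cross-sections have area at most $Cs$. There are thus at most $Cs^2/|l|$ such
points. Summing over dyadic $s$ gives \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onebody}]
\emph{Upper bound for $\sigma$.} For $p,q\in L_k$ we have
$2\lambda_{l,p}=\tau_p+\tau_{q-k}\le Ck_F|k|$, and also $\lambda_{l,p}\le Ck_F|l|$.
By \eqref{eq:Aup} and \eqref{eq:inv},
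\[
\|A_le_p\|^2\le Ck_F\frac{\min\{|l|,|k|\}}{|l|^2},\qquad
\|A_le_p\|^2\le\frac C{|l|^4}\sum_{r\in L_l}\frac{k_F|k|}{\lambda_{l,r}+k_F}
\le C\frac{k_F^2|k|}{|l|^4}.
\]
Fix $p$ and group the points $q$ by the dyadic size $R$ of $|l|$. By
\eqref{eq:count},
\[
\sum_{q\in L_k}\|A_le_p\|^2\le Ck_F\sum_R\min\{R,|k|\}^2\min\{1,k_FR^{-2}\}
\le Ck_F|k|^2\log\frac{k_F}{|k|^2}.
\]
Together with $\varphi_q^2\le C/n$ and $\sum_p\varphi_p^2=1$, this is the upper bound.

\emph{Lower bound for $\sigma_*$.} Let $C_1$ be a large constant. We keep only the
pairs with
\begin{equation}\label{eq:window}
C_1|k|\le|p-q|\le\tfrac12\sqrt{k_F},
\end{equation}
for which $|l|\asymp|p-q|$ and $|l|\le\sqrt{k_F}$. At most $2|L_k|$ values of $r$
are excluded from $\sigma_*$. They contribute at most
$Ck_F^3|k||l|\le\frac14N|l|^2$ to $\sum_r\lambda_{l,r}=\frac12N|l|^2$. By
\eqref{eq:Alow}, the remaining values give
\[
\sum_rA_l(r,p)^2\ge c\lambda_{l,p}|l|^{-2}\ge c(\tau_p+\tau_{q-k})|p-q|^{-2}.
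\]
Symmetrizing in $p$ and $q$ replaces $\tau_p+\tau_{q-k}$ by
$\lambda_{k,p}+\lambda_{k,q}$.

Let $L'=\{p\in L_k:\lambda_{k,p}\ge c_1k_F|k|\}$. For small $c_1$ we have
$|L'|\ge cn$, by \eqref{eq:sumrule}, \eqref{eq:count} and $\|h_k\|\le Ck_F|k|$. On
$L'$ we have $\varphi_p^2\ge c/n$. Hence
\[
\sigma_*^2\ge c\,\frac{k_F|k|}{n^2}
\sum_{p,q\in L'\text{ with }\eqref{eq:window}}|p-q|^{-2}.
\]
For $|k|\le R\le k_F$, the number of pairs in $L'$ with $|p-q|\le R$ is
$\asymp n^2R^2/k_F^2$. The upper bound is \eqref{eq:count}. The lower bound follows
from Cauchy--Schwarz, because $L_k$ is covered by $C(k_F/R)^2$ sets of diameter $R$.
So, for a large fixed $D$, each range $R<|p-q|\le DR$ inside \eqref{eq:window}
contributes at least $cn^2/k_F^2$ to the last sum. For small $c_0$ there are at
least $c\log(k_F/|k|^2)$ disjoint such ranges. This proves the lower bound.

\emph{The bounds for $\kappa$.} By \eqref{eq:Aup} and \eqref{eq:sumrule},
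$\|A_k\|_{\mathrm{HS}}^2\le Ck_F^3$ and $A_l(p,p)\le\gamma|l|^{-2}$. Therefore
\[
\|\kappa\|_2^2\le Cn^{-2}(k_F^3+|L_k|)\le Ck_F^{-1}|k|^{-2}.
\]
By \eqref{eq:Alow} and \eqref{eq:phi}, $A_k(q,p)\ge c\omega_0\varphi_p\varphi_q$.
Since $\sum_p\varphi_p^4\ge|L_k|^{-1}$, we conclude that
\[
\kappa_*\ge c\omega_0\sum_p\varphi_p^4(1-\varphi_p^2)
-\frac Cn\sum_{0<|l|\le3k_F}|l|^{-2}
\ge\frac{c\omega_0-Ck_F}n\ge\frac c{\sqrt{k_F}\,|k|}.\qedhere
\]
\end{proof}

\section{A Priori Estimates for the Coulomb Hamiltonian}\label{sec:apriori}

From now on $|k|\le\sqrt{k_F}$ and $\nu=\log k_F$. We write $\av X$ for the
expectation in a normalized vector $\Psi$. Commutators with $H_N$ are understood
as quadratic forms. We compute with trigonometric polynomials, and the final
bounds extend by density to $D(H_N)$, the antisymmetric $H^2$ functions. Recall
that if $G>0$ and $|\av X|\le\av G$ for all $\Psi$, then
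$\|G^{-1/2}XG^{-1/2}\|\le2$.

\begin{prop}\label{prop:apriori}
We have $E_N\ge E_\FS-Ck_F^3\nu^3$ and $K\le C(H'+k_F^3\nu^3)$. The remainder
$R_k=[H_N,J]-\omega_0^2\rho_k-T$ satisfies
\[
|\av{R_k}|\le C|k|^2\av{H'+k_F^3\nu^3}.
\]
\end{prop}

Integrals over $\mathbb T^3$ are taken with the normalized measure. For
$\Lambda\ge1$ we split $|l|^{-2}=\hat Y_\Lambda(l)+\phi_\Lambda(l)$, where
\[
\hat Y_\Lambda(l)=\frac1{|l|^2+\Lambda^2},\qquad
\phi_\Lambda(l)=\frac{\Lambda^2}{|l|^2}\hat Y_\Lambda(l).
\]
By Poisson summation,
\[
Y_\Lambda(x)=\sum_{l\in\Z^3}\hat Y_\Lambda(l)e^{il\cdot x}
=2\pi^2\sum_{z\in2\pi\Z^3}\frac{e^{-\Lambda|x+z|}}{|x+z|}\ge0,
\qquad\int Y_\Lambda=\Lambda^{-2}.
\]
The operators $\cY_\Lambda=\sum_{i\ne j}Y_\Lambda(x_i-x_j)$ and
$\cP_\Lambda=\sum_{l\ne0}\phi_\Lambda(l)|\rho_l|^2$ are nonnegative. The
interaction equals $\frac\gamma2(\cY_\Lambda+\cP_\Lambda)$ up to a constant, so
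\begin{equation}\label{eq:split}
H'\ge H_N-E_\FS=K+\tfrac\gamma2\big(\cY_\Lambda+\cP_\Lambda
-\av{\cY_\Lambda+\cP_\Lambda}_\FS\big).
\end{equation}

\subsection{Pairs of Excitations}

The particle and hole fields are
\[
\xi_x=\sum_{p\notin B_F}e^{ip\cdot x}\tilde c_p,\qquad
\eta_x=\sum_{p\in B_F}e^{-ip\cdot x}\tilde c_p .
\]
Let $\cN=\sum_p\tilde c_p^*\tilde c_p$ and $\widetilde K=K+k_F\cN$. Separating the
modes with $\tau_p\le k_F\nu$ and using \eqref{eq:count}, we get
\begin{equation}\label{eq:N}
k_F\cN\le\nu^{-1}K+Ck_F^3\nu .
\end{equation}

\begin{lem}\label{lem:pairs}
We have
\[
I:=\max_{\zeta\in\{\xi,\eta\}}\sup_z\int\|\eta_{x+z}\zeta_x\Psi\|^2dx
\le Ck_F\nu\av{\widetilde K}.
\]
\end{lem}

\begin{proof}
Let $j_0\le C\nu$ be the least integer with $2^{j_0}>2k_F$. For $0\le j<j_0$ let
$O_j=\{p:2^jk_F\le\tau_p+k_F<2^{j+1}k_F\}$. Let $O_{j_0}$ consist of the remaining
momenta, all of which lie outside $B_F$. Decomposing the fields accordingly,
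\[
\eta_y\zeta_x=\sum_{j=0}^{j_0}\big(\eta_y^{\le j}\zeta_x^j-\zeta_x^{<j}\eta_y^j\big).
\]
The squared norm of a fermionic field is the number of its modes. By
\eqref{eq:count}, both $\|\eta_y^{\le j}\|^2$ and $\|\zeta_x^{<j}\|^2$ are at most
$C2^jk_F^2$. Cauchy--Schwarz in $j$ and Parseval's identity give
\[
I\le C\nu\sum_j2^jk_F^2\sum_{p\in O_j}\|\tilde c_p\Psi\|^2
\le Ck_F\nu\av{\widetilde K}.\qedhere
\]
\end{proof}

\subsection{Short-Range Interactions}

For the rest of this section let $\Lambda=k_F^{1/2}\nu$, so that
$\Lambda^{-2}I\le C\nu^{-1}\av{\widetilde K}$. Define
\[
\cU=\iint Y_\Lambda(x-y)\,\xi_x^*\xi_y^*\xi_y\xi_x\,dx\,dy\ge0 .
\]

\begin{lem}\label{lem:short}
Let $|m|\le\Lambda$, and let $U(x,y)=\sum_lw_le^{i(l+m)\cdot x-il\cdot y}$ be
symmetric, with $|w_l|\le\hat Y_\Lambda(l)$ and $|U(x,y)|\le Y_\Lambda(x-y)$. Then
$\mathcal W=\sum_{i\ne j}U(x_i,x_j)$ satisfies
\[
\mathcal W=\av{\mathcal W}_\FS+2w_0N(\rho_m-N\delta_{m,0})
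+\iint U(x,y)\,\xi_x^*\xi_y^*\xi_y\xi_x\,dx\,dy+\mathcal X,
\]
where $|\av{\mathcal X}|\le C\nu^{-1/2}\av{K+\cU}+Ck_F^3\nu^3$.
\end{lem}

\begin{proof}
We have $\rho_l-N\delta_{l,0}=B_l^*+B_{-l}+D_l$, with
\[
B_l=\int e^{-il\cdot x}\eta_x\xi_x\,dx=\sum_{p\in L_l}b_{l,p},\qquad
D_l=\int e^{il\cdot x}(\xi_x^*\xi_x-\eta_x^*\eta_x)\,dx=D_{-l}^* .
\]
Parseval's identity gives $\sum_l\|B_l\Psi\|^2\le I$, and the anticommutation
relations give $[B_l,B_l^*]\le|L_l|$.

We apply Wick's theorem relative to $\psi_\FS$; colons denote normal order in the
operators $\tilde c_p$. The double contractions give $\av{\mathcal W}_\FS$, and the
direct single contractions give the term with $w_0$. Using $w_l=w_{-l-m}$, what
remains is $\mathcal X=\mathcal X_1+\mathcal X_2+\mathcal X_3$, where
\begin{align*}
\mathcal X_1&=-2:\!T_m(\Sigma)\!:\,,\qquad\Sigma(p)=\sum_{q\in B_F}w_{p-q},\\
\mathcal X_2&=\iint U(x,y)\big(\eta_x^*\eta_y^*\eta_y\eta_x
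-2\xi_x^*\eta_y^*\eta_y\xi_x\big)\,dx\,dy,\\
\mathcal X_3&=\sum_lw_l\big(B_{l+m}^*B_{-l}^*+B_{-l-m}B_l+2B_{l+m}^*B_l
+2B_{l+m}^*D_{-l}+2D_{l+m}B_l\big).
\end{align*}

We have $|\Sigma|\le Ck_F$. The part of $\mathcal X_1$ which commutes with $\cN$ is
therefore bounded by $Ck_F\av\cN$. The other part creates or annihilates pairs with
$p\in L_{\pm m}$. By \eqref{eq:count}, $\sum_{|p|\le2k_F}(\tau_p+k_F)^{-1}\le Ck_F\nu$,
so this part is bounded by
\[
Ck_F\sum_{|p|\le2k_F}\|\tilde c_p\Psi\|\le C\big(k_F^3\nu\av{\widetilde K}\big)^{1/2}.
\]
Next, $|\av{\mathcal X_2}|\le3\Lambda^{-2}I$.

For $\mathcal X_3$ we use $\hat Y_\Lambda(l+m)\asymp\hat Y_\Lambda(l)\le\Lambda^{-2}$
and $\sum_l\hat Y_\Lambda(l)^2|L_l|\le Ck_F^2\nu$. Cauchy--Schwarz gives
\[
|\av{\mathcal X_3}|\le C\big(\sqrt{k_F^2\nu I}+\Lambda^{-2}I+\sqrt{I\mathcal D}\big),
\qquad\mathcal D=\sum_l\hat Y_{2\Lambda}(l)^2\|D_l\Psi\|^2 .
\]
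The function $Z$ with Fourier coefficients $\hat Y_{2\Lambda}^2$ is the
periodization of $\frac{\pi^2}{2\Lambda}e^{-2\Lambda|x|}$. Thus
$0\le Z\le C\Lambda^{-2}Y_\Lambda$ and $Z(0)\le C\Lambda^{-1}$. Treating the two
parts of $D_l$ separately and normal ordering, we obtain
\begin{align*}
\mathcal D&\le2Z(0)\av\cN+2\iint Z(x-y)
\big(\|\xi_y\xi_x\Psi\|^2+\|\eta_y\eta_x\Psi\|^2\big)\,dx\,dy\\
&\le C\big(\Lambda^{-1}\av\cN+\Lambda^{-2}\av\cU+\Lambda^{-4}I\big).
\end{align*}
Hence $\sqrt{I\mathcal D}\le C\big(\Lambda\av\cN+\Lambda^{-2}I
+(\Lambda^{-2}I\av\cU)^{1/2}\big)$. Lemma \ref{lem:pairs} now yields
\[
|\av{\mathcal X}|\le C\Big(k_F\av\cN+\big(k_F^3\nu^2\av{\widetilde K}\big)^{1/2}
+\nu^{-1/2}\av{\widetilde K+\cU}\Big).
\]
The middle term is at most $\nu^{-1}\av{\widetilde K}+k_F^3\nu^3$, and
\eqref{eq:N} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}

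By \eqref{eq:count},
\[
\av{\cP_\Lambda}_\FS=\sum_{l\ne0}\phi_\Lambda(l)|L_l|\le Ck_F^2\Lambda^2\nu=Ck_F^3\nu^3 .
\]
Apply Lemma \ref{lem:short} to $\cY_\Lambda$, with $m=0$, and insert the result in
\eqref{eq:split}. For large $k_F$ we get
\begin{equation}\label{eq:coercive}
H'\ge H_N-E_\FS\ge c(K+\cP_\Lambda+\cU)-Ck_F^3\nu^3 .
\end{equation}
This proves the first two claims.

The kinetic part of $[H_N,J]$ is $T_k(\Omega^2)=T+T_k(\Omega^2-F)$. Where
$\Omega^2\ne F$ we have $|p|,|p+k|\ge2k_F$ and
$0\le\Omega^2-F\le C|k|^2(\tau_p\tau_{p+k})^{1/2}$. Hence
$|\av{T_k(\Omega^2-F)}|\le C|k|^2\av K$.

Since $J=\sum_je^{ik\cdot x_j}(-2ik\cdot\nabla_j+|k|^2)$, the interaction part of
$[H_N,J]$ is $\sum_{i\ne j}U(x_i,x_j)$, with
\[
U(x,y)=i(e^{ik\cdot x}-e^{ik\cdot y})\,k\cdot\nabla V(x-y).
\]
This has the form in Lemma \ref{lem:short}, with $m=k$ and
\[
w_l=k\cdot\big(u(l+k)-u(l)\big),\qquad u(l)=\gamma l/|l|^2,\quad u(0)=0 .
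\]
We split $u(l)=\gamma l\hat Y_{2\Lambda}(l)+\gamma l\phi_{2\Lambda}(l)$, and
correspondingly $w=w'+w''$ and $U=U'+U''$.

The mean value theorem gives $|w'_l|\le C|k|^2\hat Y_\Lambda(l)$. For all
$z\in2\pi\Z^3$ we have $|e^{ik\cdot x}-e^{ik\cdot y}|\le|k||x-y+z|$. Also
$r|\partial_r(e^{-2\Lambda r}/r)|\le2e^{-\Lambda r}/r$. Therefore
$|U'(x,y)|\le C|k|^2Y_\Lambda(x-y)$. The expectation in $\psi_\FS$ vanishes by
momentum conservation, so Lemma \ref{lem:short} gives
\[
\Big|\Big\langle\sum_{i\ne j}U'(x_i,x_j)-2w_0'N\rho_k\Big\rangle\Big|
\le C|k|^2\av{K+\cU+k_F^3\nu^3}.
\]

The series $\sum_lw_l''$ converges absolutely and telescopes to zero. The terms
$i=j$ can thus be added, and
\[
\sum_{i\ne j}U''(x_i,x_j)=2w_0''N\rho_k+\sum_{l\ne0,-k}w_l''\rho_{l+k}\rho_{-l}.
\]
Write $l\phi_{2\Lambda}(l)=4\Lambda^2\hat Y_{2\Lambda}(l)\,l/|l|^2$. For $l\ne0,-k$
we have
\[
\Big|\frac{l+k}{|l+k|^2}-\frac l{|l|^2}\Big|=\frac{|k|}{|l||l+k|},\qquad
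|\hat Y_{2\Lambda}(l+k)-\hat Y_{2\Lambda}(l)|\le\frac{C|k|}{|l|}\hat Y_\Lambda(l).
\]
Hence $|w_l''|\le C|k|^2(\phi_\Lambda(l)\phi_\Lambda(l+k))^{1/2}$, and the last sum
is bounded pointwise by $C|k|^2\cP_\Lambda$.

Finally, $2(w_0'+w_0'')N=2\gamma N=\omega_0^2$. The bound on $R_k$ now follows from
\eqref{eq:coercive}. \hfill$\square$

\section{Estimation of the Pressure Term}\label{sec:pressure}

\begin{prop}\label{prop:pressure}
For $0<E\le k_F^4$ we have
$|\av{[H_N,T]}|\le C|k|^2k_F^4E^{-1/2}\av{H'+E}$.
\end{prop}

Let $f=F/(k_F^2|k|^2)$. Then $f(p)=f_0((p+k/2)/k_F)$, where $f_0$ is supported in
$|x|\le4$ and each of its derivatives is bounded uniformly in $k$. In particular,
\begin{equation}\label{eq:f}
f(p)=\int_{\mathbb R^3}\hat f(y)e^{iy\cdot p}dy,\qquad
\int_{\mathbb R^3}|y||\hat f(y)|\,dy\le Ck_F^{-1}.
\end{equation}
With $\hat p=-i\nabla$ and $z\in\{1,i\}$, define
\[
s=ze^{ik\cdot x}f(\hat p)+\bar zf(\hat p)e^{-ik\cdot x},\qquad\cS=\dG(s)=\sum_js_j .
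\]
Let $P$ be the projection onto $|p|\le6k_F$. Then $s=s^*=PsP$, $\|s\|\le C$ and
$\operatorname{tr}P\le Ck_F^3$.

\begin{lem}\label{lem:double}
We have $\pm[\cS,[\cS,H_N]]\le C(H'+k_F^4)$.
\end{lem}

\begin{proof}
We use \eqref{eq:split} with $\Lambda=k_F$ and drop this subscript. Since
$\av\cY_\FS\le N^2k_F^{-2}$ and $\av\cP_\FS\le N\sum_l\phi(l)\le Ck_F^4$, we have
\begin{equation}\label{eq:onsager}
\cY+\cP\le C(H'+k_F^4).
\end{equation}

\emph{Kinetic energy.} The operator $[\hat p^2,s]$ has the same form as $s$, up to
a sign, with $f$ replaced by $\Omega f$. We have $|\Omega f|\le Ck_F|k|$,
$|\nabla(\Omega f)|\le C|k|$ and $|\nabla f|\le C/k_F$. Commuting $e^{\pm ik\cdot x}$
past a function of $\hat p$ shifts its argument by $\pm k$. Thus
$\|[s,[s,\hat p^2]]\|\le C|k|^2$, and the kinetic contribution is at most
$CN|k|^2\le Ck_F^4$.

\emph{Short-range part.} Let $Y_{ij}=Y(x_i-x_j)$. The operator $[\cS,[\cS,\cY]]$ is
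a linear combination of terms $\sum_{i\ne j}\alpha Y_{ij}\alpha'$, with
$\alpha,\alpha'\in\{1,s_i,s_j,s_i^2,s_j^2,s_is_j\}$. Let $t\in\{s,s^2\}$ and fix $j$
and $x_j$. On functions antisymmetric in the other variables, the Pauli principle
gives
\[
\sum_{i:\,i\ne j}t_iY_{ij}t_i\le\operatorname{tr}\big(tY(\cdot-x_j)t\big)
\le Ck_F^{-2}\operatorname{tr}P\le Ck_F .
\]
Applying this to $\Psi$ and to $s_j\Psi$, we get
$\sum_{i\ne j}\alpha Y_{ij}\alpha\le Ck_F^4$ for every $\alpha\ne1$. As $Y\ge0$,
Cauchy--Schwarz yields $\pm[\cS,[\cS,\cY]]\le C(\cY+k_F^4)$.

\emph{Long-range part.} Let $\rho_l^{(1)}=[\cS,\rho_l]$ and
$\rho_l^{(2)}=[\cS,\rho_l^{(1)}]$. Then
\[
\av{[\cS,[\cS,|\rho_l|^2]]}=2\operatorname{Re}\av{\rho_l^{(2)}\Psi,\rho_l\Psi}
-2\|\rho_l^{(1)}\Psi\|^2 .
\]
By \eqref{eq:onsager} it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{l\ne0}\phi(l)\|\rho_l^{(j)}\Psi\|^2\le Ck_F^4,\qquad j=1,2 .
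\end{equation}
Let $t=tP$ and $t'$ be bounded one-body operators. In terms of the fermionic fields,
\[
\dG(te^{il\cdot x}t')=\int e^{il\cdot y}c^*(t\delta_y)\,c(t'^*\delta_y)\,dy,
\qquad\|c^*(t\delta_y)\|^2\le\|t\|^2\operatorname{tr}P .
\]
Parseval's identity therefore gives
\begin{equation}\label{eq:pauli}
\sum_l\|\dG(te^{il\cdot x}t')\Psi\|^2
\le\|t\|^2\operatorname{tr}P\,\av{\dG(t'^*t')}\le Ck_F^6\|t\|^2\|t'\|^2 .
\end{equation}

For $|l|\le k_F$ we have $[s,e^{il\cdot x}]=P[s,e^{il\cdot x}]$. By \eqref{eq:f},
\[
[s,e^{il\cdot x}]=\int\hat f(y)(e^{il\cdot y}-1)\,Pe^{il\cdot x}t_y\,dy,\qquad
t_y=ze^{ik\cdot x}e^{iy\cdot\hat p}+\bar ze^{iy\cdot\hat p}e^{-ik\cdot x}.
\]
For the double commutator, $Pe^{il\cdot x}t_y$ is replaced by
$sPe^{il\cdot x}t_y-Pe^{il\cdot x}t_ys$. Since
$\phi(l)^{1/2}|e^{il\cdot y}-1|\le|y|$, Minkowski's inequality and
\eqref{eq:pauli} give
\[
\Big(\sum_{0<|l|\le k_F}\phi(l)\|\rho_l^{(j)}\Psi\|^2\Big)^{1/2}
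\le Ck_F^3\int|y||\hat f(y)|\,dy\le Ck_F^2 .
\]

For $|l|>k_F$ we have $\phi(l)\le k_F^{-2}$. We expand $\rho_l^{(j)}$ into terms
$\dG(s^ae^{il\cdot x}s^b)$ with $a+b=j$. If $a\ge1$, then \eqref{eq:pauli} applies
directly. If $a=0$, it applies to the adjoint, and we use
\[
\|\dG(t)\Psi\|^2=\|\dG(t^*)\Psi\|^2+\av{\dG([t^*,t])}\le\|\dG(t^*)\Psi\|^2+N\|t\|^2
\]
together with $N\sum_l\phi(l)\le Ck_F^4$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pressure}]
The flow $e^{it\cS}$ preserves trigonometric polynomials. Let
\[
u(t)=\av{e^{it\cS}\Psi,(H'+k_F^4)e^{it\cS}\Psi}.
\]
Then $u\ge k_F^4$ because $H'\ge0$, and $|u''|\le C_0u$ by Lemma \ref{lem:double}.
Choose $t_0\le1$ with $C_0t_0^2\le\frac12$, and let $u_*=\max_{|t|\le t_0}u(t)$. For
$|t|\le t_0$, Taylor's formula gives
\[
u(t)\le u(t)+u(-t)\le2u(0)+\tfrac12u_* ,
\]
so $u_*\le4u(0)$. For $0<t\le t_0$ it follows that
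\[
k_F^4\le u(\pm t)\le u(0)\pm tu'(0)+2C_0t^2u(0).
\]
Since $u(0)=\av{H'}+k_F^4$, we conclude that
\[
|\av{[H_N,\cS]}|=|u'(0)|\le Ct^{-1}\av{H'}+Ctk_F^4 .
\]
Take $t=t_0\sqrt E/k_F^2$. The two choices of $z$ together bound $[H_N,T_k(f)]$, and
$T=k_F^2|k|^2T_k(f)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
For small $c_0$, Proposition \ref{prop:onebody} gives
$M\|\varphi\|_\infty^2\le\frac18$ and $\kappa_*>0$. We insert its remaining bounds in
Proposition \ref{prop:states}. For the $M^2$ term in the lower bound of
\eqref{eq:main1} we use
$\|(\Heff-M\epsilon_k)\hat\Psi_M\|\ge M\epsilon_k-\av{\hat\Psi_M,\Heff\hat\Psi_M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}(i)]
Write $a=a_k$ and $\cR=[H_N,a^*]-\omega_0a^*$. By \eqref{eq:a} and the definition of
$R_k$,
\[
\cR=\frac{R_k+\omega_0^{-1}[H_N,T]}{\sqrt{4N\omega_0|k|^2}},
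\]
and the denominator is $\asymp k_F^{9/4}|k|$. For $\omega_0\le E\le k_F^3$,
Propositions \ref{prop:apriori} and \ref{prop:pressure} give
\[
|\av\cR|\le C|k|\big(k_F^{3/4}\nu^3+k_F^{1/4}\sqrt E\big)\av{G_E}
\le Ck_F|k|\sqrt{E/\omega_0}\,\av{G_E}.
\]
This proves \eqref{eq:eom}.

Next let $\alpha=\omega_0+\Omega+F/\omega_0$. Then
\[
4N\omega_0|k|^2\,[a,a^*]=\sum_p\big(\alpha(p)^2-\alpha(p-k)^2\big)c_p^*c_p .
\]
Using $|F|\le Ck_F^2|k|^2$ and $|\nabla F|\le Ck_F|k|^2$, we find
\begin{align*}
\alpha(p)-\alpha(p-k)&=2|k|^2\big(1+O(\theta)\big),\\
\alpha(p)+\alpha(p-k)&=2\omega_0\big(1+O(\theta^2+\theta|p|/k_F)\big).
\end{align*}
By Proposition \ref{prop:apriori},
$\sum_p|p|c_p^*c_p\le C(k_F^4+K/k_F)\le C(k_F^4+H'/k_F)$. This gives \eqref{eq:ccr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}(ii)]
Let $\Pi(s)=\mathbf 1(H'\le s)$, $E=(M+1)\omega_0$ and $\delta=\omega_0/(8M)$. Note
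that $E\le k_F^3$.

\emph{Step 1: The norm of $a^*\Pi_j$.} Let $0\le s\le E$, $s'=s-\omega_0+\delta$ and
$X=(1-\Pi(s'))a\Pi(s)$. We have $(H'+\omega_0)a-aH'=-\cR^*$. As in the Davis--Kahan
theorem \cite{DK}, this equation is solved by
\[
X=-\int_0^\infty e^{-t(H'+\omega_0-s)}(1-\Pi(s'))\,\cR^*\,\Pi(s)e^{-t(s-H')}\,dt .
\]
By \eqref{eq:eom},
\[
\|X\|\le Ck_F|k|\sqrt M\int_0^\infty\sup_{x\ge\delta}e^{-tx}(2+x/E)^{1/2}\,dt
\le\frac{Ck_F|k|\sqrt M}\delta\le CM^{3/2}\theta .
\]
Since $\|\Pi(s')a\|=\|a^*\Pi(s')\|$ and $M^2\theta\le1$, we obtain
$\|a\Pi(s)\|^2\le\|a^*\Pi(s')\|^2+CM\theta$. Together with \eqref{eq:ccr}, this gives
\[
\|a^*\Pi(s)\|^2\le\|a^*\Pi(s')\|^2+1+CM\theta .
\]
Start from $s=(j+\frac12)\omega_0$ with $j\le M$. After $j+1$ steps the energy is
$(j+1)\delta-\frac12\omega_0<0$, and the projection vanishes. Hence
\begin{equation}\label{eq:ladder}
\|a^*\Pi_j\|^2\le(j+1)(1+CM\theta),\qquad 0\le j\le M.
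\end{equation}
As $M^2\theta\le c$, we get $\|\Phi_j\|^2\le j!\,(1+CM^2\theta)\le2\,j!$ for $j\le M$.

\emph{Step 2: The error vectors.} Let $r_j=(H'-j\omega_0)\Phi_j$, so that $r_0=0$ and
$r_j=\Pi_jr_j$. In the sense of forms,
\begin{equation}\label{eq:rec}
(H'-j\omega_0)a^*\Phi_{j-1}=a^*r_{j-1}+\cR\Phi_{j-1}.
\end{equation}
Applying \eqref{eq:eom} at the energy $j\omega_0$, we find
\begin{equation}\label{eq:source}
\|G_{j\omega_0}^{-1/2}\cR\Phi_{j-1}\|\le Ck_F|k|\sqrt j\,\|\Phi_{j-1}\|
\le Ck_F|k|\sqrt{j!}.
\end{equation}
We apply $\Pi_j$ to \eqref{eq:rec} and use \eqref{eq:ladder}. This gives
\[
\frac{\|r_j\|}{\sqrt{j!}}\le(1+CM\theta)\frac{\|r_{j-1}\|}{\sqrt{(j-1)!}}+Ck_F|k| ,
\]
and therefore
\begin{equation}\label{eq:r}
\|r_j\|\le Cjk_F|k|\sqrt{j!},\qquad j\le M.
\end{equation}
Now let $d_j=(1-\Pi_j)a^*\Phi_{j-1}$. We have
$\|(H'-j\omega_0)^{-1}(1-\Pi_j)G_{j\omega_0}^{1/2}\|\le C/\omega_0$. So
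\eqref{eq:ladder}--\eqref{eq:r} also imply
\begin{equation}\label{eq:d}
\|d_j\|\le Cj\theta\sqrt{j!},\qquad 1\le j\le M.
\end{equation}

\emph{Step 3: The norm of $\Phi_j$.} Let $\beta_0=0$ and
$\beta_j=\|\Phi_j\|^2/\|\Phi_{j-1}\|^2$. From $\|\Phi_j\|^2=\av{a\Phi_j,\Phi_{j-1}}$
we get $\|a\Phi_j\|^2\ge\beta_j\|\Phi_j\|^2$. By \eqref{eq:ccr},
\[
\|\Phi_{j+1}\|^2=\|a^*\Phi_j\|^2-\|d_{j+1}\|^2
\ge(\beta_j+1-C\theta)\|\Phi_j\|^2-\|d_{j+1}\|^2 .
\]
If $j<M$ and $\|\Phi_j\|^2\ge\frac12j!$, then \eqref{eq:d} gives
\[
\beta_{j+1}\ge\beta_j+1-C\theta-CM^3\theta^2\ge\beta_j+1-CM\theta .
\]
For $c$ small enough, induction shows that $\beta_j\ge j(1-CM\theta)$ and
\[
\|\Phi_j\|^2\ge j!\,(1-CM\theta)^j\ge j!\,(1-CM^2\theta)\ge\tfrac12j!
\]
for all $j\le M$. Combined with Step 1, \eqref{eq:r} and \eqref{eq:d}, this proves
all the claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fsum}]
The first identity is $[\rho_k^*,[H_N,\rho_k]]=2N|k|^2$. Since $H'\Phi_0=0$, we have
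$H'\rho_k\Phi_0=J\Phi_0$ and, in the sense of forms,
\begin{equation}\label{eq:second}
(H'^2-\omega_0^2)\rho_k\Phi_0=T\Phi_0+R_k\Phi_0 .
\end{equation}
Proposition \ref{prop:pressure} gives $\|(H'+E)^{-1/2}H'T\Phi_0\|\le C|k|^2k_F^4$.
Letting $E\to0$, we obtain
\[
\|H'^{1/2}T\Phi_0\|\le C|k|^2k_F^4 .
\]
Proposition \ref{prop:apriori} gives
\[
\|(H'+\omega_0)^{-1/2}R_k\Phi_0\|\le C|k|^2k_F^3\nu^3\omega_0^{-1/2}.
\]
Applying $H'^{1/2}(H'+\omega_0)^{-2}$ to \eqref{eq:second}, we find
\[
\Big\|H'^{1/2}\frac{H'-\omega_0}{H'+\omega_0}\rho_k\Phi_0\Big\|
\le C|k|^2\big(k_F+k_F^{3/4}\nu^3\big)\le C|k|^2k_F .
\]
The same bound holds for $-k$. Squaring, adding and dividing by $2N|k|^2$ gives
$C|k|^2/k_F=C\theta^2$.
\end{proof}

\end{document}
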